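\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{theorem}[Proposition]{Theorem}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Log}{Log}

\title{Many positive solutions\\ and the sharp tropical fewnomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For all $n,k\geq 1$, we construct a system of $n$ polynomial equations in $n$ variables, with $n+k+1$ monomials altogether, that has at least $\binom{n+k}{k}$ non-degenerate positive solutions. For $k=n$, this raises the known lower bound in the fewnomial problem from about $(1+\sqrt2)^n$ to about $4^n$. For fixed $k$, it replaces $n^k/k^k$ by $n^k/k!$. We also solve the tropical version of the problem for all $n$ and $k$: the largest number of positive solutions that can arise from transverse tropical intersections is exactly $\binom{n+k}{k}$. The upper bound is obtained by attaching a compact torus to each tropical root and proving that these tori are independent in the homology of a hyperplane arrangement complement.
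\end{abstract}

\section*{Introduction}

Descartes' rule bounds the number of positive roots of a real polynomial by means of its number of terms, whatever its degree. Fewnomial theory seeks the corresponding bound in several variables. Denote by $\Xi(n,k)$ the largest number of non-degenerate solutions in $\R_{>0}^n$ of a system of $n$ real polynomial equations in $n$ variables in which at most $n+k+1$ monomials occur. Khovanskii \cite{Kho} proved that this number is finite, and Bihan and Sottile \cite{BS} obtained
\[\Xi(n,k)<\frac{e^2+3}{4}\,2^{\binom k2}\,n^k.\]
We have $\Xi(1,k)=k+1$ by Descartes' rule and $\Xi(n,1)=n+1$ by \cite{Bih07}. Beyond these two cases, the following lower bounds are available.

-- Products of the extremal systems above give $\Xi(n,k)\geq \lfloor (n+k)/m\rfloor^m$ with $m=\min(n,k)$, see \cite{BRS}. The same bound holds over every local field, see \cite{PhR}.

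-- Bihan, Santos and Spaenlehauer \cite{BSS} improved on products when $n$ and $k$ are comparable, using triangulations of cyclic polytopes. On the diagonal, their bound reads $\Xi(n,n)\geq(1+\sqrt2)^{n-o(n)}$.

-- El Hilany \cite{ElH} showed that $\Xi(2,2)\geq 7$.

The main general method for producing such systems is Viro's patchworking, in the form given by Sturmfels \cite{Stu1}, \cite{Stu2}. The coefficients are made to depend on a small parameter, and solutions are found at the scales where the system degenerates to $n$ independent binomial equations. We call these scales the transverse roots of the family, see Definition \ref{def:root}. The tropical fewnomial problem is to find how many transverse roots there can be. When the number $m_j$ of terms is prescribed in each equation separately, Bihan \cite{Bih16} proved that the answer for transversely intersecting tropical hypersurfaces is Kushnirenko's number $\prod_j(m_j-1)$. When the total number of monomials is prescribed, as in the definition of $\Xi(n,k)$, the answer $6$ was found for $n=k=2$ in \cite{ElH}, and the reach of the constructions based on a single triangulation was estimated in \cite{BSS}.

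The purpose of this paper is to prove that
\begin{equation}\label{eq:main}
\Xi(n,k)\;\geq\;\binom{n+k}{k}\qquad\text{for all }n,k\geq 1,
\end{equation}
and that the right-hand side is the exact answer to the tropical problem. In particular, we have $\Xi(n,n)\geq (1-o(1))\,4^n/\sqrt{\pi n}$. For fixed $k$ and large $n$, the product bound is multiplied by $k^k/k!$, and the same holds with $n$ and $k$ exchanged. The same binomial coefficient occurs in the work of Bihan, Dickenstein and Forsg\aa rd \cite{BDF}, as the multiplicity of a single root of a system supported on a cyclic polytope. To our knowledge, it had not been reached in general by distinct positive solutions.

Section \ref{sec:setting} fixes the terminology. In Section \ref{sec:explicit}, we write down a system with real exponents whose positive solutions are, in logarithmic coordinates, exactly the lattice points of a simplex, see Theorem \ref{thm:explicit}. This gives a first proof of \eqref{eq:main}, which needs nothing more than Rolle's theorem. In Section \ref{sec:trop}, we build a family with $\binom{n+k}{k}$ positive transverse roots, see Theorem \ref{thm:trop}. This second proof also applies to $p$-adic fields, see Corollary \ref{cor:padic}. In Section \ref{sec:upper}, we show that no family has more transverse roots, see Theorem \ref{thm:upper}. The argument is topological, and it yields a new proof of Bihan's bound as well, see Corollary \ref{cor:bihan}.

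Let us stress that we do not determine $\Xi(n,k)$ itself. The example of \cite{ElH} shows that \eqref{eq:main} can be strict. What Theorem \ref{thm:upper} says is that transverse roots alone can never improve on \eqref{eq:main}, for any $n$ and $k$.

\tableofcontents

\section{Setting}\label{sec:setting}

\subsection{Fewnomial systems}

Throughout, $n$ and $k$ are positive integers and $M:=n+k$. A \textbf{support} is a list $A=(A_0,\dots,A_M)$ of vectors of $\R^n$, repetitions being allowed. For $x\in\R^n_{>0}$ and $a\in\R^n$, we write $x^a:=x_1^{a_1}\cdots x_n^{a_n}$. Given a linear subspace $L\subset\R^{M+1}$ of dimension $k+1$, the \textbf{system} $S(A,L)$ is the condition
\[\big(x^{A_0},\dots,x^{A_M}\big)\in L .\]
Any $n$ independent linear equations of $L$ turn this condition into $n$ equations in $x$ involving only the monomials $x^{A_i}$. A solution is \textbf{non-degenerate} if the Jacobian determinant of these equations does not vanish at it. The number $\Xi(n,k)$ refers to supports in $\Z^n$. It is well known that this is no restriction.

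\begin{Lemma}\label{lem:real}
If a system $S(A,L)$ with real exponents has $m$ non-degenerate positive solutions, then $\Xi(n,k)\geq m$.
\end{Lemma}

\begin{proof}
By the implicit function theorem, the $m$ solutions persist when the $A_i$ are replaced by nearby rational vectors. Let $d$ be a common denominator of these vectors. The substitution $x_r\mapsto x_r^d$ is a diffeomorphism of $\R^n_{>0}$ and makes all exponents integral. Multiplying the equations by a monomial makes them non-negative.
\end{proof}

\subsection{Transverse roots}

Fix a support $A$. A \textbf{family} is a collection of subspaces $L_t\subset\C^{M+1}$ of dimension $k+1$, indexed by all small $t>0$. No regularity in $t$ is required. The family is \textbf{real} if each $L_t$ is defined over $\R$. For $w\in\R^n$, set
\[L_t^w:=\Big\{\big(t^{-\langle A_i,w\rangle}y_i\big)_{0\leq i\leq M}\;\Big|\; y\in L_t\Big\}.\]
The change of variables $x_r=t^{w_r}\xi_r$ transforms $S(A,L_t)$ into $S(A,L_t^w)$.

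\begin{Definition}\label{def:root}
A vector $w\in\R^n$ is a \textbf{transverse root} of the family $(L_t)$ if $L_t^w$ converges in the Grassmannian, as $t\to0$, to a subspace $L^w$ such that
\begin{itemize}
\item[$a)$] $L^w$ is spanned by $k+1$ vectors whose sets of non-zero coordinates $B_0,\dots,B_k$ form a partition of $\{0,\dots,M\}$,
\item[$b)$] the differences $A_i-A_l$, with $i$ and $l$ in a common block $B_j$, span $\R^n$.
\end{itemize}
The root is \textbf{positive} if the vectors in $a)$ can be chosen with non-negative real coordinates.
\end{Definition}

Choose an index $\beta_j$ in each block $B_j$. Every subspace $L$ close to $L^w$ is a graph
\begin{equation}\label{eq:graph}
y_i=\sum_{j=0}^k c_{ij}(L)\,y_{\beta_j},\qquad i\notin\{\beta_0,\dots,\beta_k\},
\end{equation}
and the $c_{ij}$ are local coordinates on the Grassmannian. For $L=L^w$, the coefficient $c_{ij}$ is non-zero if and only if $i\in B_j$. Thus $S(A,L^w)$ consists of the $n$ binomial equations
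\begin{equation}\label{eq:binom}
\xi^{A_i-A_{\beta_j}}=c_{ij}(L^w),\qquad i\in B_j\setminus\{\beta_j\},\quad 0\leq j\leq k,
\end{equation}
and condition $b)$ says that their exponents form a basis of $\R^n$.

\begin{Lemma}\label{lem:lift}
If a real family has $m$ positive transverse roots, then $S(A,L_t)$ has at least $m$ non-degenerate positive solutions for all small $t$.
\end{Lemma}

\begin{proof}
For a positive transverse root $w$, the system \eqref{eq:binom} becomes an invertible linear system after taking logarithms. It has therefore a unique positive solution $\xi$, which is non-degenerate. The implicit function theorem, applied with the parameters $c_{ij}$, provides a non-degenerate solution of $S(A,L_t)$ with coordinates $x_r=t^{w_r}(\xi_r+o(1))$. Different roots give different solutions when $t$ is small.
\end{proof}

\begin{Remark}\label{rem:patch}
Definition \ref{def:root} covers the classical forms of patchworking. At a transverse intersection point of $n$ tropical hypersurfaces, as in \cite{Stu2}, each equation tends to a binomial after rescaling, and the $n$ binomials have independent exponents. For a positively decorated simplex of a regular triangulation, as in \cite{BSS}, one block is the vertex set of the simplex and the others are singletons. In general, transverse roots are transverse intersection points of a tropical linear space with a classical one, which is the point of view of \cite{RT}.
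\end{Remark}

\section{An explicit system}\label{sec:explicit}

Let $a_1,\dots,a_n$ be distinct positive real numbers. Consider the support
\[A_i:=\big(\log(i+a_1),\dots,\log(i+a_n)\big),\qquad 0\leq i\leq M,\]
and the space $L$ of all vectors $\big(P(0),\dots,P(M)\big)$, where $P$ is a real polynomial of degree at most $k$. A sequence belongs to $L$ if and only if its finite differences of order $k+1$ vanish. Hence $S(A,L)$ is the system
\begin{equation}\label{eq:system}
\sum_{i=0}^{k+1}(-1)^i\binom{k+1}{i}\,x^{A_{i+j}}=0,\qquad j=0,\dots,n-1.
\end{equation}

\begin{Theorem}\label{thm:explicit}
The positive solutions of \eqref{eq:system} are the points $(e^{\tau_1},\dots,e^{\tau_n})$ with $\tau\in\Z_{\geq0}^n$ and $\tau_1+\dots+\tau_n\leq k$. All of them are non-degenerate. In particular, we have $\Xi(n,k)\geq\binom{n+k}{k}$.
\end{Theorem}

\begin{proof}
For $\tau\in\R^n$ and $z\geq0$, define
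\[\Phi_\tau(z):=\prod_{r=1}^n(z+a_r)^{\tau_r},\qquad D(z):=\prod_{r=1}^n(z+a_r),\qquad R_\tau(z):=D(z)\sum_{r=1}^n\frac{\tau_r}{z+a_r}.\]
Then $R_\tau$ is a polynomial of degree at most $n-1$. For any polynomial $P$ of degree at most $k$, we have
\begin{equation}\label{eq:rolle}
\Big(\frac{P}{\Phi_\tau}\Big)'=\frac{P'D-PR_\tau}{D\,\Phi_\tau}\qquad\text{and}\qquad \deg(P'D-PR_\tau)\leq M-1 .
\end{equation}
If $x=(e^{\tau_1},\dots,e^{\tau_n})$, then $x^{A_i}=\Phi_\tau(i)$. So $x$ is a solution if and only if $\Phi_\tau$ agrees at $0,1,\dots,M$ with a polynomial $P$ of degree at most $k$. This is the case for the vectors $\tau$ of the statement, since $\Phi_\tau$ is then such a polynomial.

Conversely, let $x$ be a solution and $P$ the corresponding polynomial. The function $P/\Phi_\tau$ takes the value $1$ at $M+1$ points. By Rolle's theorem, the numerator in \eqref{eq:rolle} has $M$ distinct zeros, so it vanishes identically. We obtain $P'/P=\sum_r\tau_r/(z+a_r)$. Comparing residues, we see that $\tau_r$ is the multiplicity of $-a_r$ as a root of $P$. Thus $\tau\in\Z^n_{\geq 0}$ and $\sum_r\tau_r\leq k$.

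Fix now such a vector $\tau$, and let $\sigma\in\R^n$ lie in the kernel of the Jacobian matrix of the system with respect to $\tau$. Put $\lambda(z):=\sum_r\sigma_r\log(z+a_r)$. The derivative of $\big(\Phi_\tau(i)\big)_i$ in the direction $\sigma$ is $\big(\lambda(i)\Phi_\tau(i)\big)_i$, and this vector belongs to $L$. Hence there is a polynomial $Q$ of degree at most $k$ such that $h:=\lambda-Q/\Phi_\tau$ vanishes at $0,\dots,M$. By \eqref{eq:rolle},
\[h'=\frac{\Phi_\tau R_\sigma-Q'D+QR_\tau}{D\,\Phi_\tau}.\]
The numerator is again a polynomial of degree at most $M-1$ with $M$ distinct zeros. It follows that $\sum_r\sigma_r/(z+a_r)$ is the derivative of the rational function $Q/\Phi_\tau$. Its residues $\sigma_r$ are therefore zero, and the solution is non-degenerate. The last assertion follows from Lemma \ref{lem:real}.
\end{proof}

\section{Tropical construction}\label{sec:trop}

\subsection{An interpolation lemma}

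Let $R\geq2$ be an integer and set $\rho_i:=R^{(n+1)^i}$ for $1\leq i\leq M$. For $r\in\Z$, define the \textbf{thresholds}
\[\theta_r(i):=\begin{cases}\rho_i^{\,r-1}&\text{if }r\geq1,\\ r-1&\text{if }r\leq0.\end{cases}\]
For fixed $i$, they form a strictly increasing sequence of integers.

Let $I=\{i_1<\dots<i_n\}$ be a subset of $\{1,\dots,M\}$. There is a unique polynomial $Q_I$ of degree at most $n$ and without constant term such that
\[Q_I(\rho_{i_r})=\theta_r(i_r)\qquad\text{for }r=1,\dots,n.\]
Its coefficients are rational. For $0\leq i\leq M$, denote by $r(i)$ the number of elements of $I$ that do not exceed $i$.

\begin{Lemma}\label{lem:interp}
If $R$ is large enough, then for every $I$ as above and every $i\in\{1,\dots,M\}\setminus I$, we have
\[\theta_{r(i)}(i)<Q_I(\rho_i)<\theta_{r(i)+1}(i).\]
\end{Lemma}

\begin{proof}
There are finitely many pairs $(I,i)$, so we may fix one and let $R$ tend to infinity. Write $Q_I$ in Newton's form
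\[Q_I=\sum_{s=1}^n\gamma_sN_s,\qquad N_s(z):=z\prod_{l<s}(z-\rho_{i_l}).\]
Note that $N_s(\rho_u)\sim\rho_u^{\,s}$ whenever $u\geq i_s$.

We first show by induction on $r$ that $\gamma_r\sim1/\rho_{i_r}$. Evaluate $Q_I$ at $\rho_{i_r}$. The terms with $s>r$ vanish. Those with $s<r$ are equivalent to $\rho_{i_r}^{\,s}/\rho_{i_s}=o(\rho_{i_r}^{\,r-1})$. Since the sum equals $\rho_{i_r}^{\,r-1}$, we get $\gamma_r\rho_{i_r}^{\,r}\sim\rho_{i_r}^{\,r-1}$, as claimed.

Put now $r:=r(i)$. If $s>r$, then the indices $i,i_1,\dots,i_{s-1}$ are all smaller than $i_s$. Hence $|N_s(\rho_i)|\leq\rho_{i_s-1}^{\,n}$. As $\gamma_s\sim\rho_{i_s-1}^{\,-n-1}$, the term $\gamma_sN_s(\rho_i)$ tends to $0$. When $r=0$, this shows that $Q_I(\rho_i)$ eventually lies between $\theta_0(i)=-1$ and $\theta_1(i)=1$. Assume that $r\geq1$. The terms with $s\leq r$ are positive and equivalent to $\rho_i^{\,s}/\rho_{i_s}=o(\rho_i^{\,r})$, so that $Q_I(\rho_i)<\rho_i^{\,r}$ for large $R$. Moreover, the term with $s=r$ divided by $\rho_i^{\,r-1}$ is equivalent to $\rho_i/\rho_{i_r}$, which tends to infinity. Hence $Q_I(\rho_i)>\rho_i^{\,r-1}$ for large $R$.
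\end{proof}

\subsection{A family with many positive transverse roots}

Fix $R$ as in Lemma \ref{lem:interp}. Define a support in $\Z^n$, and integers $\mu_{j,i}$ for $0\leq j\leq k$, by $A_0:=0$, $\mu_{j,0}:=0$ and
\[A_i:=A_{i-1}+(\rho_i,\rho_i^2,\dots,\rho_i^n),\qquad \mu_{j,i}:=\mu_{j,i-1}+\theta_{i-j}(i),\qquad 1\leq i\leq M.\]
Let $L_t$ be the span of the $k+1$ vectors $\big(t^{\mu_{j,0}},\dots,t^{\mu_{j,M}}\big)$. For a subset $I$ as above, let $w_I\in\Q^n$ be the vector of coefficients of $z,z^2,\dots,z^n$ in $Q_I$.

\begin{Theorem}\label{thm:trop}
The space $L_t$ has dimension $k+1$ for small $t$, and the $\binom{n+k}{k}$ vectors $w_I$ are distinct positive transverse roots of the real family $(L_t)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:interp}, the set $I$ consists of the indices $i$ for which $Q_I(\rho_i)$ is one of the thresholds $\theta_r(i)$. Hence $w_I$ determines $I$.

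Fix $I$, and put $w:=w_I$ and $j(i):=i-r(i)$. We have $j(0)=0$ and $j(M)=k$. The difference $j(i)-j(i-1)$ is $0$ for $i\in I$ and $1$ otherwise. The sets $B_j:=\{i\mid j(i)=j\}$ are thus non-empty consecutive intervals partitioning $\{0,\dots,M\}$. The space $L_t^w$ is spanned by the vectors
\[\big(t^{\varphi_j(0)},\dots,t^{\varphi_j(M)}\big),\qquad\text{where }\ \varphi_j(i):=\mu_{j,i}-\langle A_i,w\rangle .\]
We claim that $\varphi_j$ attains its minimum exactly on $B_j$. Its increments are
\[\varphi_j(i)-\varphi_j(i-1)=\theta_{i-j}(i)-Q_I(\rho_i).\]
Whether or not $i$ belongs to $I$, Lemma \ref{lem:interp} and the definition of $Q_I$ give
\begin{equation}\label{eq:between}
\theta_{r(i-1)}(i)<Q_I(\rho_i)<\theta_{r(i)+1}(i).
\end{equation}
There are three cases for $i\in\{1,\dots,M\}$.

-- If $i\leq\min B_j$, then $j(i-1)<j$, that is $i-j\leq r(i-1)$. The increment is negative by \eqref{eq:between}.

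-- If $i-1$ and $i$ both lie in $B_j$, then $i\in I$ and $i-j=r(i)$. The increment is zero by the definition of $Q_I$.

-- If $i>\max B_j$, then $j(i)>j$, that is $i-j\geq r(i)+1$. The increment is positive by \eqref{eq:between}.

\noindent This proves the claim. After division by $t^{\min\varphi_j}$, the $j$-th spanning vector of $L_t^w$ converges to the indicator vector of $B_j$. These limits are linearly independent. Therefore $\dim L_t=k+1$ for small $t$, and condition $a)$ of Definition \ref{def:root} holds with non-negative vectors. Finally, the indices $i-1$ and $i$ share a block for each $i\in I$. The $n$ corresponding differences $(\rho_i,\dots,\rho_i^n)$ are independent by Vandermonde's formula, which gives condition $b)$.
\end{proof}

With Lemma \ref{lem:lift}, this proves \eqref{eq:main} once more. Since the argument only involves a small parameter, it also improves the lower bound of \cite{PhR} recalled in the introduction, for local fields of characteristic zero.

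\begin{Corollary}\label{cor:padic}
Let $\mathcal P$ be a finite set of primes. There is a system of $n$ polynomial equations in $n$ variables over $\Q$, with at most $n+k+1$ monomials, that has at least $\binom{n+k}{k}$ non-degenerate solutions in $\R_{>0}^n$ and in $(\Q_p^*)^n$ for each $p\in\mathcal P$.
\end{Corollary}

\begin{proof}
Let $d$ be a common denominator of the vectors $w_I$, and put $t=s^d$. All the powers of $t$ in the previous proof are then integral powers of $s$. Consequently, the same limits hold when $s$ tends to $0$ in $\Q_p$. The right-hand sides of \eqref{eq:binom} are all equal to $1$. So $\xi=(1,\dots,1)$ is a solution, and the Jacobian determinant at this point is a non-zero integer. The implicit function theorem over $\Q_p$ gives, for each $I$, a non-degenerate solution with coordinates $s^{d(w_I)_r}(1+o(1))$. These solutions are distinct for small $s$. It remains to choose a positive rational number $s$ that is small in $\R$ and in each of the fields $\Q_p$, $p\in\mathcal P$.
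\end{proof}

\section{The number of transverse roots}\label{sec:upper}

\subsection{Main statement}

Let $\T:=(\C^*)^{M+1}/\C^*$ be the open torus of $\C\PP^M$. For a subspace $L\subset\C^{M+1}$ of dimension $k+1$, set
\[X_L:=\PP(L)\cap\T .\]
When it is not empty, $X_L$ is the complement of at most $M+1$ hyperplanes in a projective space of dimension $k$. It is a closed complex submanifold of $\T$, and hence a Stein manifold. This is the variety on which the Gale dual system of \cite{BS} lives. We write $b_k(X_L):=\dim H_k(X_L;\C)$.

\begin{Theorem}\label{thm:upper}
Let $A$ be any support and $(L_t)$ any family. If $(L_t)$ has $m$ distinct transverse roots, then
\[m\leq b_k(X_{L_t})\leq\binom{n+k}{k}\qquad\text{for all small }t.\]
Consequently, the largest number of transverse roots of a family, and the largest number of positive transverse roots of a real family, are both equal to $\binom{n+k}{k}$.
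\end{Theorem}

We rely on two classical results. The first one is the Oka--Weil theorem.

\begin{theorem}[{see \cite[\S5.2]{Hor}}]\label{thm:ow}
Let $K$ be a compact subset of a Stein manifold $X$. Assume that for every $y\in X\setminus K$, there is a holomorphic function $g$ on $X$ with $|g(y)|>\max_K|g|$. Then every function holomorphic near $K$ is a uniform limit on $K$ of functions holomorphic on $X$.
\end{theorem}

\begin{theorem}[{see \cite{Bri}}]\label{thm:bri}
The complex cohomology ring of the complement of finitely many affine hyperplanes $\{\ell_i=0\}$ in $\C^k$ is generated by the classes of the forms $d\ell_i/\ell_i$. It vanishes in degrees larger than $k$.
\end{theorem}

\subsection{Proofs}

We may assume that the family has at least one transverse root. Consider the space $E:=\R^{M+1}/\R\cdot(1,\dots,1)$ of dimension $M$ and the proper map
\[\Log:\T\to E,\qquad y\mapsto\big(\log|y_0|,\dots,\log|y_M|\big).\]
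By condition $b)$ of Definition \ref{def:root}, the linear map
\[\alpha:\R^n\to E,\qquad w\mapsto\big(\langle A_0,w\rangle,\dots,\langle A_M,w\rangle\big)\]
is injective. Its image $H$ has codimension $k$. Choose a linear map $\nu:E\to\R^k$ with kernel $H$. It is given by a real matrix $(\nu_{ji})$ whose rows have sum zero. On $\T$, we obtain a smooth map and a holomorphic $k$-form
\[\psi:=\nu\circ\Log\qquad\text{and}\qquad\omega:=\bigwedge_{j=1}^k\Big(\sum_{i=0}^M\nu_{ji}\frac{dy_i}{y_i}\Big).\]
Define the \textbf{fibre} of $L$ to be
\[F_L:=X_L\cap\psi^{-1}(0)=X_L\cap\Log^{-1}(H).\]
For real $L$, the positive solutions of $S(A,L)$ correspond to the points of $F_L$ with positive coordinates. We are going to count components of $F_L$ instead of points.

\begin{Definition}
A subset $T\subset F_L$ is an \textbf{essential component} if it is open in $F_L$, if it is a compact connected orientable submanifold of $X_L$ of real dimension $k$ without boundary, and if $\int_T\omega\neq0$.
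\end{Definition}

\subsubsection{The torus of a transverse root}

\begin{Lemma}\label{lem:torus}
Let $w$ be a transverse root. For all small $t$, the fibre $F_{L_t}$ has an essential component $T_{w,t}$ such that $\Log(T_{w,t})$ stays within bounded distance of $(\log t)\,\alpha(w)$ as $t\to0$.
\end{Lemma}

\begin{proof}
We begin with the limit $L^w$. In the notation of \eqref{eq:graph}, the functions $u_j:=y_{\beta_j}/y_{\beta_0}$, $1\leq j\leq k$, identify $X_{L^w}$ with $(\C^*)^k$. In these coordinates, $\Log$ is the map $u\mapsto(\log|u_1|,\dots,\log|u_k|)$ followed by an affine isomorphism from $\R^k$ onto a translate of $V$, where $V\subset E$ is the space of vectors that are constant on each block. If $\alpha(v)\in V$, then $v$ is orthogonal to all the differences in condition $b)$, so that $v=0$. Hence $V\cap H=0$, and $\nu$ restricts to an isomorphism $V\to\R^k$.

It follows that, on $X_{L^w}$, the map $\psi$ is an invertible affine function of the $\log|u_j|$, and that $\omega$ is a non-zero constant multiple of $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_k}{u_k}$. In particular, $0$ is a regular value of $\psi$ on $X_{L^w}$. The fibre $F_{L^w}$ is a compact torus on which each $|u_j|$ is constant, and the integral of $\omega$ over this torus is not zero.

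Let $U\subset(\C^*)^k$ be a relatively compact open neighbourhood of this torus. For $L$ close to $L^w$, the equations \eqref{eq:graph} identify a neighbourhood of $\overline U$ with an open subset of $X_L$. The restrictions of $\psi$ and $\omega$ to this set depend smoothly on the $c_{ij}(L)$. A compact regular level set is stable under small perturbations. Hence the zero set of $\psi$ in $\overline U$ is a smooth torus contained in $U$, which converges smoothly to $F_{L^w}$ when $L$ tends to $L^w$. For $L$ close enough to $L^w$, this torus is an essential component of $F_L$, and its image under $\Log$ lies in a fixed bounded set.

Apply this to $L=L_t^w$. Multiplication by $(t^{\langle A_i,w\rangle})_i$ is an automorphism of the variety $\T$ that carries $X_{L_t^w}$ to $X_{L_t}$. It preserves $\omega$ and translates $\Log$ by $(\log t)\,\alpha(w)\in H$, so it preserves $\psi$ as well. The image of the above torus is the required component $T_{w,t}$.
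\end{proof}

\subsubsection{Independence}

The next statement is an instance of the principle that the homology of a Runge subset injects in the middle dimension, see \cite{AN}. It can also be compared with the study of the tori lying over the complement of an amoeba in \cite{FPT}.

\begin{Proposition}\label{prop:indep}
For any subspace $L\subset\C^{M+1}$ of dimension $k+1$, distinct essential components $T_1,\dots,T_m$ of $F_L$ have linearly independent classes in $H_k(X_L;\C)$.
\end{Proposition}

\begin{proof}
Each $T_a$ is connected, open and closed in $F_L$, so the $T_a$ are pairwise disjoint. Choose a closed ball $G\subset H$ containing all the sets $\Log(T_a)$, and put
\[K:=X_L\cap\Log^{-1}(G)\subset F_L .\]
This set is compact because $\Log$ is proper. Let us check the assumption of Theorem \ref{thm:ow}. If $y\in X_L\setminus K$, then the point $\Log(y)$ is strictly separated from the compact convex set $G$ by a linear form on $E$. After a small perturbation and a rescaling, this form has integer coefficients $e_0,\dots,e_M$, whose sum is zero. The monomial $g:=y_0^{e_0}\cdots y_M^{e_M}$ is holomorphic on $X_L$ and satisfies $|g(y)|>\max_K|g|$.

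The sets $T_a$ and $K\setminus T_a$ are compact and disjoint. Hence the function equal to $1$ near the first and to $0$ near the second is holomorphic near $K$. By Theorem \ref{thm:ow}, it can be approximated uniformly on $K$ by a function $f_a$ holomorphic on $X_L$. The matrix of periods
\[\Big(\int_{T_b}f_a\,\omega\Big)_{1\leq a,b\leq m}\]
is then as close as we wish to the diagonal matrix with non-zero entries $\int_{T_a}\omega$. We may therefore assume that it is invertible. The forms $f_a\omega$ are holomorphic of top degree on $X_L$, so they are closed. Their periods depend only on the homology classes of the $T_b$, and these classes must be independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $w_1,\dots,w_m$ be distinct transverse roots. Since $\alpha$ is injective, the mutual distances of the points $(\log t)\,\alpha(w_a)$ tend to infinity as $t\to0$. The essential components $T_{w_a,t}$ of Lemma \ref{lem:torus} are thus distinct for small $t$. Proposition \ref{prop:indep} gives $m\leq b_k(X_{L_t})$.

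In the affine space $\PP(L_t)\cap\{y_0\neq0\}\simeq\C^k$, the variety $X_{L_t}$ is the complement of the zero sets of the $M$ affine functions $y_i/y_0$. By Theorem \ref{thm:bri}, the space $H^k(X_{L_t};\C)$ is spanned by the products of $k$ distinct classes among the $M$ classes $d\log(y_i/y_0)$. Hence $b_k(X_{L_t})\leq\binom Mk$. Theorem \ref{thm:trop} shows that this value is attained by the positive transverse roots of a real family.
\end{proof}

The Betti number in Theorem \ref{thm:upper} takes into account which monomials occur in which equation. In the extreme case where no monomial is shared, we recover the bound of \cite{Bih16}.

\begin{Corollary}[Bihan]\label{cor:bihan}
Consider $n$ equations in $n$ variables with fixed exponents and with non-zero coefficients depending on $t$, the $j$-th equation having $m_j\geq2$ terms. The number of $w\in\R^n$ for which the equations tend, after the substitution $x_r=t^{w_r}\xi_r$ and rescaling, to $n$ binomials with independent exponents is at most $\prod_j(m_j-1)$.
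\end{Corollary}

\begin{proof}
List the exponents of the $n$ equations one after the other, with repetitions, so that $M+1=\sum_jm_j$. The case $k=0$ is that of one binomial in one variable and is obvious. Otherwise, each vector $w$ of the statement is a transverse root of the family $L_t=\bigoplus_jL_{j,t}$, where $L_{j,t}\subset\C^{m_j}$ is the hyperplane given by the $j$-th equation. We have
\[X_{L_t}\simeq(\C^*)^{n-1}\times Y_1\times\dots\times Y_n,\]
where $Y_j$ is the complement of $m_j$ hyperplanes in $\C\PP^{m_j-2}$, or a point if $m_j=2$. By Theorem \ref{thm:bri}, the variety $Y_j$ has no cohomology above degree $m_j-2$, and its Betti number in this degree is at most $\binom{m_j-1}{m_j-2}=m_j-1$. The K\"unneth formula gives $b_k(X_{L_t})\leq\prod_j(m_j-1)$, and we conclude by Theorem \ref{thm:upper}.
\end{proof}

\begin{thebibliography}{BRS08}

\bibitem[AN62]{AN} A.~Andreotti and R.~Narasimhan. A topological property of Runge pairs. \emph{Ann. of Math.}, 76:499--509, 1962.

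\bibitem[BDF24]{BDF} F.~Bihan, A.~Dickenstein and J.~Forsg\aa rd. Sparse systems with high local multiplicity. arXiv preprint, 2024.

\bibitem[Bih07]{Bih07} F.~Bihan. Polynomial systems supported on circuits and dessins d'enfants. \emph{J. London Math. Soc.}, 75:116--132, 2007.

\bibitem[Bih16]{Bih16} F.~Bihan. Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems. \emph{Discrete Comput. Geom.}, 55:907--933, 2016.

\bibitem[Bri73]{Bri} E.~Brieskorn. Sur les groupes de tresses. In \emph{S\'eminaire Bourbaki 1971/72}, Lecture Notes in Math. 317, pages 21--44. Springer, 1973.

\bibitem[BRS08]{BRS} F.~Bihan, J.~M. Rojas and F.~Sottile. On the sharpness of fewnomial bounds and the number of components of fewnomial hypersurfaces. In \emph{Algorithms in algebraic geometry}, IMA Vol. Math. Appl. 146, pages 15--20. Springer, 2008.

\bibitem[BS07]{BS} F.~Bihan and F.~Sottile. New fewnomial upper bounds from Gale dual polynomial systems. \emph{Mosc. Math. J.}, 7:387--407, 2007.

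\bibitem[BSS18]{BSS} F.~Bihan, F.~Santos and P.-J. Spaenlehauer. A polyhedral method for sparse systems with many positive solutions. \emph{SIAM J. Appl. Algebra Geom.}, 2:620--645, 2018.

\bibitem[EH18]{ElH} B.~El~Hilany. Constructing polynomial systems with many positive solutions using tropical geometry. \emph{Rev. Mat. Complut.}, 31:525--544, 2018.

\bibitem[FPT00]{FPT} M.~Forsberg, M.~Passare and A.~Tsikh. Laurent determinants and arrangements of hyperplane amoebas. \emph{Adv. Math.}, 151:45--70, 2000.

\bibitem[H\"or90]{Hor} L.~H\"ormander. \emph{An introduction to complex analysis in several variables}. North-Holland, third edition, 1990.

\bibitem[Kho91]{Kho} A.~G. Khovanskii. \emph{Fewnomials}. Transl. Math. Monogr. 88. American Mathematical Society, 1991.

\bibitem[PR13]{PhR} K.~Phillipson and J.~M. Rojas. Fewnomial systems with many roots, and an adelic tau conjecture. In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605, pages 45--71. American Mathematical Society, 2013.

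\bibitem[RT24]{RT} K.~Rose and M.~L. Telek. Computing positive tropical varieties and lower bounds on the number of positive roots. arXiv preprint, 2024.

\bibitem[Stu94a]{Stu1} B.~Sturmfels. On the number of real roots of a sparse polynomial system. In \emph{Hamiltonian and gradient flows, algorithms and control}, Fields Inst. Commun. 3, pages 137--143. American Mathematical Society, 1994.

\bibitem[Stu94b]{Stu2} B.~Sturmfels. Viro's theorem for complete intersections. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 21:377--386, 1994.

\end{thebibliography}

\end{document}
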